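\documentclass[prd,nofootinbib,preprint]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Low scale leptogenesis and scalar dark matter from the Hawking radiation of primordial black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that primordial black holes (PBH) can be the common source of the baryon asymmetry and of TeV scale scalar doublet dark matter (DM) in the minimal scotogenic model with hierarchical right handed neutrinos. Earlier work on this model found that PBH mainly dilute a low scale asymmetry and cannot affect leptogenesis and scalar DM together. Both conclusions change if the lightest right handed neutrino $N_1$ lives until the electroweak epoch. The bulk of the $N_1$ emitted by gram mass PBH then decays when washout is Boltzmann suppressed but sphalerons are still active. The hard tail of the same spectrum is time dilated, decays after DM freeze-out and fixes the relic density, which we obtain in closed form. Both observed abundances are reproduced for $M_1=3$ PeV with no cancellation in the neutrino mass matrix, and for $M_1=500$ TeV with a cancellation at the $0.3\%$ level. The latter is five orders of magnitude below the scale at which Hawking radiation was known to supply the asymmetry in this model. We also derive a lower bound on $M_1$ for arbitrary PBH mass function and initial fraction, and the first example lies within a factor of five of it.
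\end{abstract}

\maketitle

\section{Introduction}
The standard model (SM) accounts for neither the baryon asymmetry of the universe (BAU) nor dark matter (DM). Normalised to the entropy density $s$, the measured abundances are \cite{Planck}
\begin{equation}
Y_B=8.7\times10^{-11},\qquad m\,Y_{\rm DM}=4.37\times10^{-10}~{\rm GeV},
\label{obs}
\end{equation}
where $m$ is the DM mass and the second number corresponds to $\Omega_{\rm DM}h^2=0.120$. The scotogenic model \cite{Ma} addresses both, along with neutrino mass. Its right handed neutrinos (RHN) can drive thermal leptogenesis \cite{FY} at about 10 TeV \cite{Hugle}, or even at $1$--$3$ TeV once the mass of the new scalar doublet is taken into account \cite{Racker}.

Evaporating primordial black holes (PBH) \cite{Hawking} provide a source of RHN that is independent of their couplings \cite{Baumann,Fujita,Morrison,Hooper,PGT}. The yield is small, however, and the CP asymmetry of hierarchical RHN is proportional to their mass \cite{DI}. In the type I seesaw, leptogenesis from PBH alone therefore needs $M_1\gtrsim10^{12}$ GeV unless the spectrum or the couplings are tuned \cite{Bernal}. Lower scales have been reached by adding fields whose decays feed wash-in leptogenesis \cite{SchmitzXu}, or by using baryon number violating DM annihilation instead of leptogenesis \cite{Choi}. Recently, Ref.~\cite{Manno} reached about $10^6$ GeV in Dirac leptogenesis with a slowly decaying charged scalar, treating its CP asymmetry as a free parameter and without producing DM. For DM, the usual conclusion is that a PBH dominated era either overproduces a TeV scale relic or leaves its thermal abundance unchanged \cite{Gondolo,Cheek}.

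The work closest to ours is that of Das, Mahanta and Borah \cite{DMB}, who studied both abundances in the scotogenic model. At their benchmark $M_1=500$ TeV, light PBH leave the asymmetry unchanged and heavy PBH dilute it. Hawking radiation supplies the asymmetry only in their $N_2$ scenario with fermion DM, where the successful example has $M_2=9\times10^{10}$ GeV. For scalar DM they found no PBH parameters that affect both leptogenesis and the relic density.

Here we show that such parameters exist in the same model, and that PBH can in fact generate both abundances at $M_1=500$ TeV. Two features of Ref.~\cite{DMB} are changed. First, we take $N_1$ to be so weakly coupled that it never thermalises and decays near sphaleron freeze-out, so that the Hawking population is preserved. Second, we keep the annihilation of doublets injected after freeze-out. The CP asymmetry is computed from explicit Yukawa couplings that fit neutrino data. To our knowledge this is the lowest scale obtained for non-resonant leptogenesis from the decay of Hawking-emitted particles.

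Several ingredients are known separately. The suppression of washout by a massive doublet, and the role of the coupling $\lambda_5$ in it, are due to Racker \cite{Racker13,Racker}. Re-annihilation of non-thermal DM is an old idea \cite{MR} which was applied to PBH in Ref.~\cite{Choi}, and late RHN decays into doublet DM were considered in Ref.~\cite{BorahGupta}. The power law tail of the integrated Hawking spectrum, and its slower decay for unstable species, are discussed in Ref.~\cite{WuXu}. What we add is the cogenesis solution, the relic density produced by this tail, and the analytic bounds. All numbers below are evaluations of closed formulae, and no numerical integration of Boltzmann equations is used.

Section \ref{sec2} introduces the model and two benchmark points. We derive the asymmetry in section \ref{sec3} and the relic density in section \ref{sec4}, and conclude in section \ref{sec5}. The appendices contain the $N_1$ yield, the reaction densities and the lower bound on $M_1$.

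\section{Scotogenic model with a long lived $N_1$}
\label{sec2}
The new fields are three singlet fermions $N_i$ of mass $M_i$ and a scalar doublet $\eta$, all odd under an exact $Z_2$ symmetry. With $\Phi$ the SM Higgs doublet, the relevant interactions are
\begin{equation}
-{\cal L}\supset\lambda_3|\Phi|^2|\eta|^2+\lambda_4|\Phi^\dagger\eta|^2+\Big[Y_{\alpha i}\bar\ell_\alpha\tilde\eta N_i+\frac{\lambda_5}{2}(\Phi^\dagger\eta)^2+{\rm h.c.}\Big].
\end{equation}
The lighter neutral component of $\eta$ is the DM. It is split from the other one by $\delta=\lambda_5v^2/2m$, with $v=246$ GeV. Solar capture constrains inelastic scattering of TeV mass DM up to $\delta\simeq0.55$ MeV \cite{solar}, so we take $\delta\geq0.6$ MeV. For $M_j\gg m$ the one loop neutrino mass \cite{Ma,Hugle} reduces to
\begin{equation}
m_\nu=\kappa\sum_j\frac{L_j}{M_j}Y_jY_j^T,\qquad \kappa=\frac{m\,\delta}{16\pi^2},\qquad L_j=\ln\frac{M_j^2}{m^2}-1,
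\label{mnu}
\end{equation}
where $Y_j$ is the $j$-th column of $Y$.

We assume normal ordering and write the observed mass matrix as $m_3U_3U_3^T+m_2U_2U_2^T$. Here $U_{2,3}$ are orthonormal vectors fixed by lepton mixing, $m_3=0.050$ eV and $m_2=0.0087$ eV. For real $\omega$ define
\begin{align}
u_2&=\sqrt{m_3}\cosh\omega\;U_3+i\sqrt{m_2}\sinh\omega\;U_2,\nonumber\\
u_3&=-i\sqrt{m_3}\sinh\omega\;U_3+\sqrt{m_2}\cosh\omega\;U_2,
\end{align}
and choose
\begin{equation}
Y_1=y_1e^{i\varphi}\frac{u_2}{|u_2|},\qquad Y_j=\sqrt{\frac{M_j}{\kappa L_j}}\;u_j\quad(j=2,3).
\label{yuk}
\end{equation}
The sum $u_2u_2^T+u_3u_3^T$ equals the observed matrix for every $\omega$, and $N_1$ will contribute at most $2\times10^{-15}$ eV. The parameter $\omega$ is an imaginary Casas-Ibarra angle \cite{CI}. Since $|u_2|^2+|u_3|^2=(m_2+m_3)\cosh2\omega$, the contributions of $N_2$ and $N_3$ cancel to one part in $\cosh2\omega$.

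The CP asymmetry in $N_1\to\ell\eta$ is \cite{Covi}
\begin{equation}
\epsilon_1=-\frac{3M_1}{16\pi}\sum_{j=2,3}\xi_j\frac{{\rm Im}[(Y_1^\dagger Y_j)^2]}{y_1^2M_j},\qquad
\xi_j=\frac{2z}{3}\Big[(1+z)\ln\frac{1+z}{z}-\frac{z-2}{z-1}\Big]_{z=M_j^2/M_1^2}.
\label{epsgen}
\end{equation}
Using $u_2^\dagger u_3=-\tfrac i2(m_2+m_3)\sinh2\omega$, we get
\begin{equation}
\epsilon_1=\frac{3M_1\sin2\varphi}{16\pi\kappa}\left[\frac{\xi_2|u_2|^2}{L_2}-\frac{\xi_3(m_2+m_3)^2\sinh^22\omega}{4|u_2|^2L_3}\right].
\label{eps}
\end{equation}
At temperatures $T\ll M_1$, washout comes from the operator $\frac12C^*_{\alpha\beta}(\ell_\alpha\eta)(\ell_\beta\eta)$. Its coefficient is
\begin{equation}
C=\sum_{j=2,3}\frac{Y_jY_j^T}{M_j}=\frac1\kappa\Big[\frac{m_\nu}{L_3}+\Big(\frac1{L_2}-\frac1{L_3}\Big)u_2u_2^T\Big].
\label{C}
\end{equation}
We bound $\|C\|=({\rm Tr}\,C^\dagger C)^{1/2}$ by the sum of the norms of these two terms.

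Our two benchmark points are given in table \ref{tab1}. Both have $m=1.2$ TeV and $M_1:M_2:M_3=1:3:30$, for which $\xi_2=1.072$ and $\xi_3=1.001$. The coupling $y_1$ is fixed through the width $\Gamma_1=y_1^2M_1/8\pi$ by
\begin{equation}
\theta_s\equiv\frac{\Gamma_1}{2H(T_{\rm sph})}=2,
\label{thetas}
\end{equation}
where $T_{\rm sph}=131.7$ GeV is the sphaleron freeze-out temperature \cite{sph}. We use $H=1.66\sqrt{g_*}\,T^2/M_P$ with $M_P=1.221\times10^{19}$ GeV and $g_*(T_{\rm sph})=106.75$.

\begin{table}
\caption{Benchmark points. The first three rows are inputs and the others are derived.}
\label{tab1}
\begin{tabular}{lcc}
\hline\hline
 & A & B\\ \hline
$M_1$ [GeV] & $3\times10^6$ & $5\times10^5$\\
$\delta$ [MeV] & 0.6 & 2\\
$\omega$ & 0 & 3.3\\ \hline
$\lambda_5$ & $2.4\times10^{-5}$ & $7.9\times10^{-5}$\\
$L_2,\ L_3$ & ~~$16.85,\ 21.45$~~ & ~~$13.26,\ 17.87$~~\\
$y_1$ & $9.0\times10^{-10}$ & $2.2\times10^{-9}$\\
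$|Y_2|^2,\ |Y_3|^2$ & $0.006,\ 0.008$ & $0.08,\ 0.59$\\
$\epsilon_1/\sin2\varphi$ & $1.25\times10^{-4}$ & $5.3\times10^{-4}$\\
upper bound on $\|C\|$ [GeV$^{-1}$] & $6.6\times10^{-10}$ & $1.40\times10^{-8}$\\
\hline\hline
\end{tabular}
\end{table}

Thermal leptogenesis fails at both points. The decay parameter $K=\Gamma_1/H(M_1)$ is $8\times10^{-9}$ for A and $3\times10^{-7}$ for B. Inverse decays produce a yield $135K/(4\pi^3g_*)<3\times10^{-9}$, and scatterings contribute at the same order. Even without washout, this gives an asymmetry about two orders of magnitude too small for B, and far less for A. Asymmetries from $N_{2,3}$ decays are erased by the $\Delta L=2$ and $\lambda_5$ reactions, which are in equilibrium together for $m\ll T\ll M_2$.

\section{Scotogenic leptogenesis from PBH}
\label{sec3}
We consider non-rotating PBH with initial mass $M_{\rm in}=1$ g and initial energy fraction $\beta=5\times10^{-4}$. This fraction is far above the value $\simeq7\times10^{-6}$ needed for PBH domination, and below the gravitational wave bound $\beta\lesssim1.1\times10^{-6}(M_{\rm in}/10^4\,{\rm g})^{-17/24}$ \cite{Domenech}.

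A PBH of mass $M$ has temperature $T_{\rm BH}=M_P^2/8\pi M$. Including greybody factors \cite{Page}, the power per degree of freedom is $(7.44,\,4.09,\,1.68,\,0.19)\times10^{-5}M_P^4/M^2$ for spin $(0,\frac12,1,2)$. Each fermionic degree of freedom is emitted at the rate $2.43\times10^{-4}M_P^2/M$. The model has $(8,96,24,2)$ degrees of freedom, so
\begin{equation}
\frac{dM}{dt}=-\alpha\frac{M_P^4}{M^2},\quad\alpha=4.93\times10^{-3},\qquad
d{\cal N}_1=0.0493\,\frac{|d(M^2)|}{M_P^2},
\label{emit}
\end{equation}
where ${\cal N}_1$ counts the $N_1$ emitted by one PBH. In Appendix \ref{appA} we show that the temperature and the $N_1$ yield at the end of evaporation are
\begin{equation}
T_{\rm ev}=(2.8\text{--}2.9)\times10^{10}~{\rm GeV}\Big(\frac{1\,{\rm g}}{M_{\rm in}}\Big)^{3/2},\qquad
Y_N=(4.7\text{--}5.1)\times10^{-6}\Big(\frac{1\,{\rm g}}{M_{\rm in}}\Big)^{1/2}.
\label{YN}
\end{equation}
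Because $K\ll1$, these neutrinos stream freely until they decay. This happens long after any local heating around the PBH has dispersed.

The $N_1$ are born relativistic, with $1.69\%$ of the energy of the bath. Their mean momentum is therefore $0.0169\times\frac34T_{\rm ev}/Y_N$ at evaporation. By $T_{\rm sph}$ it has redshifted to $\langle p\rangle\leq3.5\times10^5$ GeV. In radiation domination $p\propto t^{-1/2}$, so a neutrino with $q=p/M_1$ at time $t$ has survived with probability
\begin{equation}
P=e^{-\Gamma_1t\,D(q)},\qquad D(q)=\int_0^1\frac{dk}{\sqrt{1+q^2/k}}=\sqrt{1+q^2}-q^2\,{\rm arsinh}\frac1q .
\label{surv}
\end{equation}
The function $D$ decreases from $D(0)=1$ and behaves as $2/3q$ at large $q$. It obeys $D\geq1-q/2$, since $(1-D)/q$ has a maximum of $0.494$, near $q=0.65$.

The decays raise the comoving entropy by a factor $\Delta$. To first order, $dS=dE/T$ gives $\frac{\sqrt\pi}{2}M_1Y_N/(\sqrt{\theta_s}\,T_{\rm sph})$ for the rest mass contribution to $\Delta-1$. The kinetic energy adds at most $\frac34\times0.0169$. We therefore use $\Delta=1.09$ for A and $1.03$ for B. The energy in $N_1$ never exceeds $7\%$ of that in the bath, and we neglect the resulting few percent change in $T(t)$.

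Each decay puts equal asymmetries into leptons and doublets, and the latter also drives washout \cite{Racker}. Let $n_Q=-n_{B-L}$, let $n_{\Delta\eta}$ be the doublet asymmetry, and let $S$ be $\epsilon_1$ times the number of decays per unit volume and time. The unflavoured Boltzmann equations are
\begin{align}
\dot n_Q+3Hn_Q&=S-4\gamma_L\frac{\mu_\ell+\mu_\eta}{T},\label{be1}\\
\dot n_{\Delta\eta}+3Hn_{\Delta\eta}&=S-4\gamma_L\frac{\mu_\ell+\mu_\eta}{T}-4\gamma_5\frac{\mu_\eta-\mu_\Phi}{T}.\label{be2}
\end{align}
Here $\gamma_L$ and $\gamma_5$ are the reaction densities of the $\Delta L=2$ and $\lambda_5$ processes. With
\begin{equation}
x=\frac mT,\qquad r=\frac{x^2}{2}K_2(x),\qquad h=\frac{3(x+4)}{2x^2},\qquad\phi(x)=r\,(h+2r),
\end{equation}
we show in Appendix \ref{appB} that
\begin{equation}
\gamma_L\leq\frac{3\|C\|^2T^6}{8\pi^5}\,\phi(x),\qquad\gamma_5\geq\frac{3\lambda_5^2T^6}{4\pi^5m^2}\,\frac{r}{1+4h}.
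\label{gammas}
\end{equation}

Since $n_{\Delta\eta}=4rT^2\mu_\eta/\pi^2$, the doublet asymmetry relaxes at a rate of at least $\pi^2\gamma_5/rT^3$. This exceeds $400H$ for $T_{\rm sph}\leq T\leq400$ GeV at both points. We can thus set the right hand side of equation \eqref{be2} to zero and eliminate $\mu_\eta$, which gives
\begin{equation}
\dot n_Q+3Hn_Q=(1-b)\Big[S-4\gamma_L\frac{\mu_\ell+\mu_\Phi}{T}\Big],\qquad
b=\frac{\gamma_L}{\gamma_L+\gamma_5}\leq\frac{\|C\|^2m^2}{2\lambda_5^2}(h+2r)(1+4h).
\label{be3}
\end{equation}
We will only count decays with $x\geq3$ for A and $x\geq5$ for B. In these ranges $b<0.01$ and $b<0.05$ respectively. Earlier decays contribute with the same sign, so omitting them gives a lower bound.

For the chemical potentials we place the whole asymmetry in one flavour, which is the least favourable distribution. The SM equilibrium conditions (equation (6) of Ref.~\cite{Racker}) then give asymmetries per degree of freedom of $\frac{221}{711}n_Q$ for $\ell$ and $\frac{8}{79}n_Q$ for $\Phi$. We have dropped terms in $n_{\Delta\eta}$ that reduce both. Hence $(\mu_\ell+\mu_\Phi)T^2/n_Q\leq6\cdot\frac{221}{711}+3\cdot\frac{8}{79}=2.17$. An asymmetry created at temperature $T$ therefore survives to $T_{\rm sph}$ with a factor of at least
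\begin{equation}
\exp\Big[-w\int_{T_{\rm sph}}^T\phi\,dT'\Big],\qquad w=7.57\times10^{15}~{\rm GeV}\times\|C\|^2 .
\label{wash}
\end{equation}
Table \ref{tab1} gives $w\leq3.3\times10^{-3}$ GeV$^{-1}$ for A and $w\leq1.49$ GeV$^{-1}$ for B.

Let $F$ be the fraction of $N_1$ that decay in the counted range, weighted by this factor. To bound it, divide the range at $T_{\rm sph}=T_0<T_1<\dots<T_n$ and set $k_i=(T_0/T_i)^2$. As $\phi$ grows with $T$, the factor \eqref{wash} in the $i$-th interval is at least
\begin{equation}
e_i=e^{-wI_i},\qquad I_i=\sum_{j=1}^{i}\phi(m/T_j)\,(T_j-T_{j-1}).
\end{equation}
Consider neutrinos with a given $q$ at $T_0$ and put $\Theta=\theta_sD(q)$, so that $P(T_0)=e^{-\Theta}$. They were faster at earlier times, so $P(T_i)\geq e^{-\Theta k_i}$. Summing by parts with $e_{n+1}=0$, and using $e_i\geq e_{i+1}$, we find
\begin{align}
\sum_{i=1}^ne_i\,[P(T_i)-P(T_{i-1})]&=-e_1P(T_0)+\sum_{i=1}^n(e_i-e_{i+1})P(T_i)\nonumber\\
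&\geq\sum_{i=1}^ne_i\int_{k_i}^{k_{i-1}}\Theta e^{-\Theta k}dk\equiv F_0(\Theta).
\end{align}
The integrand vanishes at $\Theta=0$ and is concave in $\Theta$ for $\Theta k\leq2$. For $\theta_s=2$ this implies $F_0(2D)\geq D\,F_0(2)$. Averaging over momenta, we obtain
\begin{equation}
F\geq\Big(1-\frac{\langle p\rangle}{2M_1}\Big)F_0(2),
\label{Fbound}
\end{equation}
whatever the shape of the spectrum. The terms of $F_0(2)$ are listed in table \ref{tab2}. They sum to $0.64$ for A and $0.204$ for B, and the prefactors in equation \eqref{Fbound} are $0.94$ and $0.65$.

\begin{table}
\caption{Terms entering $F_0(2)$ for $m=1.2$ TeV.}
\label{tab2}
\begin{tabular}{ccccccc}
\hline\hline
~$m/T_i$~ & ~$T_i$ [GeV]~ & $\phi$ & ~$I_i$ [GeV]~ & ~$e^{-2k_i}-e^{-2k_{i-1}}$~ & ~$e_i$ (A)~ & ~$e_i$ (B)~\\ \hline
8 & 150 & 0.00174 & 0.032 & 0.079 & 1.000 & 0.954\\
7 & 171.4 & 0.00495 & 0.138 & 0.093 & 1.000 & 0.814\\
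6 & 200 & 0.0145 & 0.554 & 0.113 & 0.998 & 0.438\\
5 & 240 & 0.0446 & 2.34 & 0.127 & 0.992 & 0.031\\
4 & 300 & 0.143 & 10.9 & 0.133 & 0.965 & --\\
3 & 400 & 0.476 & 58.6 & 0.125 & 0.824 & --\\
\hline\hline
\end{tabular}
\end{table}

The sphaleron conversion factor lies between $12/37$ and $28/79$ \cite{HT}. Taking the smaller value and the lower end of equation \eqref{YN}, we arrive at
\begin{equation}
|Y_B|\geq\frac{12}{37}\,\frac{|\epsilon_1|\,Y_N(1-b)F}{\Delta}\geq|\sin2\varphi|\times
\begin{cases}1.04\times10^{-10}&\text{(A)},\\ 0.99\times10^{-10}&\text{(B)}.\end{cases}
\label{YB}
\end{equation}
The coefficients exceed the observed value by $20\%$ and $14\%$, which is more than the background corrections we neglected. The solution of the Boltzmann equations is proportional to $\sin2\varphi$. There is therefore a value of $\varphi$ at each point that gives the observed asymmetry in both sign and magnitude.

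\section{Dark matter from the tail of the Hawking spectrum}
\label{sec4}
Doublets emitted directly by the PBH thermalise and leave no trace. Every $N_1$ decay also produces a doublet. If all $N_1$ were at rest, a fraction of about $e^{-17}$ would remain at DM freeze-out, $T_{\rm fo}\simeq m/26$, and the relic density would be essentially thermal. However, $Y_N/Y_{\rm DM}\sim10^7$, so even a tiny population of fast neutrinos matters.

The distribution of $\varepsilon=p/T_{\rm BH}$ at emission does not depend on $M$. By equation \eqref{emit}, emission is uniform in $M^2\propto T_{\rm BH}^{-2}$. The fraction of $N_1$ emitted with momentum above $p$ is thus $\langle\min[1,(\varepsilon T^{\rm in}_{\rm BH}/p)^2]\rangle$. The hardest particles leave at the very end of evaporation, when the scale factor is $a_{\rm ev}$. Ignoring decays, the fraction above $p$ at a later time is then
\begin{equation}
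\frac{p_0^2}{p^2}\quad(p\gg p_0),\qquad p_0=\langle\varepsilon^2\rangle^{1/2}\,T^{\rm in}_{\rm BH}\,\frac{a_{\rm ev}}{a}.
\end{equation}
For $\Gamma_1t\gg1$ the survivors have $q\sim\Gamma_1t$, so we may use $D=2/3q$ in equation \eqref{surv}. Their yield is
\begin{equation}
Y_{\rm tail}=\frac{Y_N}{\Delta}\int_0^\infty\frac{2p_0^2\,dp}{p^3}\,e^{-2\Gamma_1tM_1/3p}=\frac92\,\frac{Y_N}{\Delta}\Big(\frac{p_0}{M_1\Gamma_1t}\Big)^2 .
\end{equation}
The next term of $D$ gives a relative correction of about $16/(\Gamma_1t)^2$. The exponential decay law is thus replaced by $Y_{\rm tail}\propto t^{-3}\propto T^6$.

The emission rates of section \ref{sec3} give $\langle\varepsilon\rangle=4.2$. We estimate the variance of $\varepsilon$ by its Fermi-Dirac value, $3.0$, so that $\langle\varepsilon^2\rangle^{1/2}\simeq4.6$. Only the cube root of this number will enter the required cross section. With $g_*=86.25$ at this epoch and the central values of equation \eqref{YN},
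\begin{equation}
Y_{\rm tail}\simeq\Delta^{-5/3}\Big(\frac{430~{\rm GeV}}{M_1}\Big)^2\Big(\frac{2}{\theta_s}\Big)^2\Big(\frac{M_{\rm in}}{1\,{\rm g}}\Big)^{1/2}\Big(\frac{T}{T_{\rm sph}}\Big)^6 .
\label{tail}
\end{equation}

The daughter doublets have energies $E\sim10^8$ GeV. Electroweak scatterings stop them in a time of order $E/\alpha_2^2T^2\lesssim10^{-6}H^{-1}$, after which they annihilate with the usual non-relativistic cross section $\langle\sigma v\rangle$. The slowing down may create further pairs \cite{Harigaya}, so we let each decay give $n_d\geq1$ doublets, with $n_d=1$ as the reference value. Any asymmetry in $\eta$ is erased by $\lambda_5$.

For $s$-wave annihilation, a convenient time variable is
\begin{equation}
\zeta=\int_t^\infty s\langle\sigma v\rangle\,dt'=\sqrt{\frac{\pi g_*}{45}}\,M_P\langle\sigma v\rangle\,T .
\label{zeta}
\end{equation}
Writing $n_dY_{\rm tail}=B\zeta^6$, the Boltzmann equation for the total doublet yield becomes
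\begin{equation}
\frac{dY}{d\zeta}=Y^2-Y_{\rm eq}^2-6B\zeta^5 .
\label{ric}
\end{equation}
Once $Y_{\rm eq}$ is negligible, the substitution $Y=-\psi'/\psi$ turns this into $\psi''=6B\zeta^5\psi$. The solution is
\begin{equation}
\psi=\sqrt\zeta\,\big[K_{1/7}(W)+c\,I_{1/7}(W)\big],\qquad W=\tfrac27\sqrt{6B}\;\zeta^{7/2},
\end{equation}
with $c$ an integration constant. Expanding the Bessel functions at $\zeta\to0$ gives the present yield,
\begin{equation}
Y_{\rm DM}=\frac{\Gamma(6/7)}{\Gamma(8/7)}\Big(\frac{6B}{49}\Big)^{1/7}\Big[1-\frac{2c}{\pi}\sin\frac\pi7\Big]\simeq0.876\,B^{1/7},
\label{YDM}
\end{equation}
where we anticipate that $c$ is negligible. Up to the factor $\Delta$, the relic density scales as
\begin{equation}
\Omega_{\rm DM}h^2\propto m\,\langle\sigma v\rangle^{-6/7}\,(M_1\Gamma_1)^{-2/7}\,M_{\rm in}^{1/14}\,n_d^{1/7}.
\label{scaling}
\end{equation}

Define $T_*$ by $\zeta(T_*)=1/Y_{\rm DM}$. Equations \eqref{obs}, \eqref{zeta} and \eqref{YDM} show that the observed abundance is obtained when
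\begin{equation}
n_dY_{\rm tail}(T_*)=2.53\,Y_{\rm DM},\qquad\langle\sigma v\rangle=7.6\times10^{-11}~{\rm GeV}^{-2}\times\frac{m}{T_*}.
\end{equation}
For $n_d=1$ this gives
\begin{align}
\text{A:}&\quad T_*\simeq25~{\rm GeV},\qquad\langle\sigma v\rangle\simeq3.6\times10^{-9}~{\rm GeV}^{-2},\nonumber\\
\text{B:}&\quad T_*\simeq14~{\rm GeV},\qquad\langle\sigma v\rangle\simeq6.7\times10^{-9}~{\rm GeV}^{-2}.
\label{sigreq}
\end{align}
With these cross sections, thermal freeze-out alone would give a fraction $T_*/T_{\rm fo}\simeq0.55$ and $0.30$ of the observed density.

To check the approximations, start the evolution at $1.4\,T_*$. From then on $x>33$ and $\Gamma_1t>30$ at both points. The term $Y_{\rm eq}^2$ and the decays of slow $N_1$ are then each below $10^{-5}$ of the source kept in equation \eqref{ric}. At the starting time $W=3.6$. As the initial yield ranges from zero to infinity, $c$ ranges between $K_{6/7}(W)/I_{-6/7}(W)$ and $-K_{1/7}(W)/I_{1/7}(W)$. Both have magnitude close to $\pi e^{-2W}\simeq2\times10^{-3}$, which changes equation \eqref{YDM} by less than $0.1\%$. The relic density therefore has no memory of thermal freeze-out and is set by the Hawking population.

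The annihilation term also limits the overproduction discussed in Ref.~\cite{DMB}, where all doublets emitted after freeze-out are counted as DM. After any source has stopped, at a temperature $T_e<T_{\rm fo}$, we have $d(1/Y)/d\zeta=-1$. Hence $Y_{\rm DM}\leq1/\zeta(T_e)$, which is only $T_{\rm fo}/T_e$ times the thermal value \cite{MR}.

It remains to realise equation \eqref{sigreq} in the model. We take $\lambda_3=-\lambda_4=\lambda>0$, which makes the charged scalar heavier and removes the tree level Higgs coupling of DM, up to $\lambda_5$. The amplitude for $\eta_i\eta_j^*\to\Phi_k\Phi_l^*$ at threshold is $\lambda(\delta_{ij}\delta_{kl}-\delta_{ik}\delta_{jl})$. Its square summed over $k,l$ is $\lambda^2$ for every initial pair. Adding the transverse gauge boson channels \cite{Hambye},
\begin{equation}
\langle\sigma v\rangle=\frac{\lambda^2+c_g}{64\pi m^2}.
\end{equation}
Here $c_g$ varies from $(3g^4+g'^4+6g^2g'^2)/8=0.11$, when all components are populated, to $(3g^4+g'^4+2g^2g'^2)/4=0.16$, when only the neutral ones are. We find $\lambda\simeq1.0$ for A and $\lambda\simeq1.3$ for B.

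Sommerfeld, velocity and symmetry breaking corrections, expected at the ten percent level, are absorbed by a small shift of $\lambda$. Even $n_d=10$ would raise the required cross section only by $10^{1/6}\simeq1.5$. The coupling $\lambda$ does not enter equation \eqref{YB}, and $\varphi$ does not enter equation \eqref{YDM}. The two conditions in equation \eqref{obs} can therefore be met simultaneously.

\section{Summary and Conclusion}
\label{sec5}
In the minimal scotogenic model, a single population of $N_1$ emitted by gram mass PBH can produce both the BAU and scalar doublet DM. We have shown this for $M_1=3$ PeV with no cancellation in $m_\nu$, and for $M_1=500$ TeV with a cancellation of one part in $370$. Neither case needs a mass degeneracy or additional fields. Without PBH, the same couplings give at most about one percent of the BAU and roughly a third to a half of the DM. The conclusions of Ref.~\cite{DMB} on dilution and on the incompatibility with scalar DM therefore do not extend to a long lived $N_1$.

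The two points belong to continuous families of solutions. Under $M_{\rm in}\to kM_{\rm in}$ and $M_i\to\sqrt k\,M_i$ at fixed $\Gamma_1$, the quantities $\epsilon_1Y_N$, $C$, $\langle p\rangle/M_1$ and $\Delta$ change only through the logarithms $L_j$. At the same time $T_*\propto k^{1/12}$. For $M_{\rm in}=0.1$ g, the lightest mass used in Refs.~\cite{DMB,Bernal,Manno}, the two scales would become about 1 PeV and 160 TeV. We have kept $M_{\rm in}=1$ g to leave room below the bound on the scale of inflation. For this minimum PBH mass, Appendix \ref{appC} shows that point A is within a factor of five of the lowest scale allowed by its values of $m$ and $\delta$ without cancellations.

Our results rest on the following assumptions. The bound \eqref{YB} holds within unflavoured Boltzmann equations with Maxwell-Boltzmann reaction densities computed in the symmetric phase. We have assumed complete semiclassical evaporation, without remnants or memory burden. The asymmetry is insensitive to the final stage of evaporation, but the neutrinos that fix the relic density are emitted at $M\sim20M_P$. Those emitted below $5M_P$ number about $1.2$ per PBH, compared with about eight surviving DM particles per PBH. Removing them would lower $Y_{\rm DM}$ by at most $15\%$. We have not addressed the radiative stability of $m\ll M_i$.

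The scenario requires an effectively massless lightest neutrino. It also predicts a present day annihilation cross section above that of a thermal doublet. This is about $2\langle\sigma v\rangle$, or $0.9\times10^{-25}$ cm$^3$s$^{-1}$ for A and $1.6\times10^{-25}$ cm$^3$s$^{-1}$ for B. These values exceed the H.E.S.S.\ limit for a cuspy Galactic halo, $3.7\times10^{-26}$ cm$^3$s$^{-1}$ into $W^+W^-$ at 1.5 TeV \cite{HESS}. The benchmarks thus need a cored inner halo, and gamma ray observations are their most direct test.

\appendix
\section{On the abundance of $N_1$ from PBH}
\label{appA}
From equation \eqref{emit}, $M=M_{\rm in}(1-t/\tau)^{1/3}$ with $\tau=M_{\rm in}^3/3\alpha M_P^4$, and ${\cal N}_1=0.0493M_{\rm in}^2/M_P^2$. A fraction $f=0.983$ of the energy, namely everything except $N_1$ and gravitons, ends up in a bath with $g_*=114.25$. For our $\beta$, the primordial radiation is less than one percent of the total at $t=\tau$ and we drop it.

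Let $\Omega_R$ be the fraction of the energy density in relativistic particles. The Friedmann equations give
\begin{equation}
\frac{d}{dt}\frac1H=\frac32+\frac{\Omega_R}{2}.
\label{fried}
\end{equation}
Emitted energy can only redshift, so $0\leq\Omega_R\leq1-(1-t/\tau)^{1/3}$. Integrating, we find $8/13\leq H(\tau)\tau\leq2/3$. Equation \eqref{fried} also implies $1/2t\leq H\leq2/3t$, so $a/a_{\rm ev}$ lies between $(t/\tau)^{2/3}$ and $(t/\tau)^{1/2}$.

The fraction of the PBH mass present as radiation at $t=\tau$ is $\chi=\int(a/a_{\rm ev})|dM|/M_{\rm in}$. For $a\propto t^n$ it equals $\Gamma(n+1)\Gamma(\frac43)/\Gamma(n+\frac43)$, and therefore $0.806\leq\chi\leq0.841$. Inserting these ranges into
\begin{equation}
T_{\rm ev}=\Big(\frac{45f}{4\pi^3g_*}\Big)^{1/4}\sqrt{H(\tau)M_P},\qquad Y_N=\frac{3\,{\cal N}_1T_{\rm ev}}{4f\chi M_{\rm in}}
\end{equation}
gives equation \eqref{YN}.

Now allow any $\beta$ and any mass function with $M_{\rm in}\geq M_{\rm min}$, for PBH evaporating above $T_{\rm sph}$. Measure $t$ from the formation of a given PBH. Equation \eqref{fried} still gives $H\leq2/3t$. The bath temperature thus obeys $T\leq\bar T(\tau/t)^{1/2}$, where $\bar T=(45/4\pi^3g_*)^{1/4}(2M_P/3\tau)^{1/2}$ with $g_*=106.75$. This PBH adds an entropy
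\begin{equation}
\int\frac{f\,|dM|}{T}\geq0.841\,\frac{fM_{\rm in}}{\bar T}.
\end{equation}
The final yield is at most the sum of ${\cal N}_1$ over all PBH divided by the sum of these entropies. A ratio of sums cannot exceed the largest individual ratio, and ${\cal N}_1\bar T/M_{\rm in}\propto M_{\rm in}^{-1/2}$. Hence
\begin{equation}
Y_N\leq6.7\times10^{-6}\Big(\frac{1\,{\rm g}}{M_{\rm min}}\Big)^{1/2}.
\label{YNmax}
\end{equation}

\section{Reaction densities}
\label{appB}
The equilibrium densities per degree of freedom are $n_0=T^3/\pi^2$ for massless particles and $rn_0$ for $\eta$. The operators $(\ell\eta)^2$ and $(\Phi^\dagger\eta)^2$ each give two $SU(2)$ contractions, whose squared sum is $4+4+2\times2=12$. Summing over all initial and final components, $\sum|{\cal M}|^2=12\|C\|^2|\hat t|$ for $\ell\eta\to\bar\ell\eta^*$ and $12\lambda_5^2$ for $\Phi^*\eta\to\Phi\eta^*$. With $y=(\hat s-m^2)/m^2$, the cross sections are
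\begin{equation}
\sigma_L=\frac{3\|C\|^2}{8\pi}\frac{y^2}{(1+y)^2}\leq\frac{3\|C\|^2}{8\pi}\,\frac y4,\qquad
\sigma_5=\frac{3\lambda_5^2}{4\pi m^2}\frac{1}{1+y}.
\end{equation}
The corresponding reaction densities are $rn_0^2\langle\sigma v\rangle$.

Let the doublet have energy $E$ and speed $v_\eta$, and let the massless particle have energy $E'$ and relative angle $\vartheta$. Then $v=1-v_\eta\cos\vartheta$ and $y=2EE'v/m^2$. Using $\langle E'\rangle=3T$, $\langle Ev_\eta^2\rangle=3T$ and $\langle E\rangle\leq m+3T$, we have
\begin{equation}
\langle v\rangle=1,\qquad\langle vy\rangle=\frac{6T(\langle E\rangle+T)}{m^2}\leq4h .
\end{equation}
It follows that $\gamma(\ell\eta\to\bar\ell\eta^*)\leq\frac{3\|C\|^2}{8\pi}n_0^2\,rh$. Jensen's inequality gives $\langle v/(1+y)\rangle\geq1/(1+4h)$, which is the bound on $\gamma_5$ in equation \eqref{gammas}. The omitted process $\eta\eta\to\Phi\Phi$ only increases $\gamma_5$.

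For $\eta\eta\to\bar\ell\bar\ell$ we have $\sum|{\cal M}|^2=12\|C\|^2\hat s$. With a symmetry factor $\frac12$ for each of the initial and final states,
\begin{equation}
\gamma(\eta\eta\to\bar\ell\bar\ell)=\frac{3\|C\|^2}{8\pi}\,r^2n_0^2\Big\langle\frac{\hat s}{4E_1E_2}\Big\rangle\leq\frac{3\|C\|^2}{8\pi}\,r^2n_0^2 .
\end{equation}
This process and its CP conjugate both contribute, so $\gamma_L=\gamma(\ell\eta\to\bar\ell\eta^*)+2\gamma(\eta\eta\to\bar\ell\bar\ell)$. This gives the bound on $\gamma_L$. As a check, the exact expressions reduce for $m\to0$ to $\gamma_L=3\|C\|^2T^6/4\pi^5$, in agreement with equation (3.13) of Ref.~\cite{Bernal}.

\section{Davidson-Ibarra type bound in the presence of PBH}
\label{appC}
For arbitrary Yukawa couplings, define $u_j$ by the second relation in equation \eqref{yuk} and let $\tilde m=|u_2|^2+|u_3|^2$. Without cancellations $\tilde m=m_2+m_3$. If $M_3\geq M_2\geq3M_1$, then $\xi_j\leq1.072$ and $L_j\geq L\equiv2\ln(3M_1/m)-1$. Applying the Cauchy-Schwarz inequality to equation \eqref{epsgen} gives the scotogenic form \cite{Hugle} of the Davidson-Ibarra bound,
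\begin{equation}
|\epsilon_1|\leq1.072\,\frac{3\pi M_1\tilde m}{m\,\delta\,L}.
\end{equation}
Neglecting flavour effects, the asymmetry from Hawking-emitted $N_1$ is at most $\frac{28}{79}|\epsilon_1|Y_N$. Together with equation \eqref{YNmax}, the observed value then requires
\begin{equation}
\frac{M_1}{L}\geq4.4\times10^4~{\rm GeV}\;\frac{m}{1.2~{\rm TeV}}\;\frac{\delta}{0.6~{\rm MeV}}\;\frac{m_2+m_3}{\tilde m}\Big(\frac{M_{\rm min}}{1\,{\rm g}}\Big)^{1/2}.
\end{equation}
This holds for any $\beta$, any mass function and any $N_1$ lifetime. For the values of $m$, $\delta$ and $\tilde m$ at point A and $M_{\rm min}=1$ g, it gives $M_1\geq6\times10^5$ GeV.

\begin{thebibliography}{99}
\bibitem{Planck} N.~Aghanim et al.\ (Planck), arXiv:1807.06209.
\bibitem{Ma} E.~Ma, Phys.\ Rev.\ D 73, 077301 (2006); Z.~Tao, Phys.\ Rev.\ D 54, 5693 (1996).
\bibitem{FY} M.~Fukugita and T.~Yanagida, Phys.\ Lett.\ B 174, 45 (1986).
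\bibitem{Hugle} T.~Hugle, M.~Platscher and K.~Schmitz, arXiv:1804.09660.
\bibitem{Racker} J.~Racker, arXiv:2411.15120.
\bibitem{Hawking} S.~W.~Hawking, Commun.\ Math.\ Phys.\ 43, 199 (1975).
\bibitem{Baumann} D.~Baumann, P.~J.~Steinhardt and N.~Turok, arXiv:hep-th/0703250.
\bibitem{Fujita} T.~Fujita, M.~Kawasaki, K.~Harigaya and R.~Matsuda, arXiv:1401.1909.
\bibitem{Morrison} L.~Morrison, S.~Profumo and Y.~Yu, arXiv:1812.10606.
\bibitem{Hooper} D.~Hooper and G.~Krnjaic, arXiv:2010.01134.
\bibitem{PGT} Y.~F.~Perez-Gonzalez and J.~Turner, arXiv:2010.03565.
\bibitem{DI} S.~Davidson and A.~Ibarra, arXiv:hep-ph/0202239.
\bibitem{Bernal} N.~Bernal, C.~S.~Fong, Y.~F.~Perez-Gonzalez and J.~Turner, arXiv:2203.08823.
\bibitem{SchmitzXu} K.~Schmitz and X.-J.~Xu, arXiv:2311.01089.
\bibitem{Choi} K.-Y.~Choi, J.~Kim and E.~Lkhagvadorj, arXiv:2309.16122.
\bibitem{Manno} M.~Manno and A.~Ghoshal, arXiv:2609.01717.
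\bibitem{Gondolo} P.~Gondolo, P.~Sandick and B.~Shams Es Haghi, arXiv:2009.02424.
\bibitem{Cheek} A.~Cheek, L.~Heurtier, Y.~F.~Perez-Gonzalez and J.~Turner, arXiv:2107.00016.
\bibitem{DMB} S.~Jyoti Das, D.~Mahanta and D.~Borah, JCAP 11, 019 (2021), arXiv:2104.14496.
\bibitem{Racker13} J.~Racker, arXiv:1308.1840.
\bibitem{MR} T.~Moroi and L.~Randall, arXiv:hep-ph/9906527.
\bibitem{BorahGupta} D.~Borah and A.~Gupta, arXiv:1706.05034.
\bibitem{WuXu} Q.-f.~Wu and X.-J.~Xu, arXiv:2409.09468.
\bibitem{solar} T.~T.~Q.~Nguyen, T.~Linden and D.~Hooper, arXiv:2609.11833.
\bibitem{CI} J.~A.~Casas and A.~Ibarra, arXiv:hep-ph/0103065.
\bibitem{Covi} L.~Covi, E.~Roulet and F.~Vissani, arXiv:hep-ph/9605319.
\bibitem{sph} M.~D'Onofrio, K.~Rummukainen and A.~Tranberg, arXiv:1404.3565.
\bibitem{Domenech} G.~Dom\`enech, C.~Lin and M.~Sasaki, arXiv:2012.08151.
\bibitem{Page} D.~N.~Page, Phys.\ Rev.\ D 13, 198 (1976); J.~H.~MacGibbon and B.~R.~Webber, Phys.\ Rev.\ D 41, 3052 (1990); C.~M.~Harris and P.~Kanti, arXiv:hep-ph/0309054.
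\bibitem{HT} J.~A.~Harvey and M.~S.~Turner, Phys.\ Rev.\ D 42, 3344 (1990).
\bibitem{Harigaya} K.~Harigaya, M.~Kawasaki, K.~Mukaida and M.~Yamada, arXiv:1402.2846.
\bibitem{Hambye} T.~Hambye, F.-S.~Ling, L.~Lopez Honorez and J.~Rocher, arXiv:0903.4010.
\bibitem{HESS} H.~Abdalla et al.\ (H.E.S.S.), arXiv:2207.10471.
\end{thebibliography}

\end{document}
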